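\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Eve}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}

\title{Magic Rectangles and Series--Parallel Boards: Exact Correlation Sets,\\
Optimal Robustness and Randomness Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $2\times n$ magic rectangle game of Adamson and Wallden was recently solved for uniform questions, and its exactly optimal strategies were classified. We go further in three directions. First, we determine the whole set of cell correlations available to quantum players, for every magic rectangle and for every rectangle with blocked cells whose graph is $2$-connected and series--parallel. This gives the exact quantum value under every question distribution, in closed form for $2\times n$ games. Second, we show that winning the uniform $2\times n$ game within $\eps$ of the optimum self-tests $n-1$ Bell pairs and all measurements with error $O(n^{3/2}\sqrt\eps)$, and that this is optimal in both $n$ and $\eps$. Third, we show that a win probability $\omega$ above the classical value certifies $\kappa\pm O(\sqrt\kappa)$ bits of entropy against a quantum adversary, where $\kappa=1/(16n(1-\omega)-4)$ and the error term is uniform in $n$.
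\end{abstract}

\section{Introduction}

Device-independent protocols draw conclusions about untrusted quantum devices from the score they obtain in a nonlocal game. To use a game in this way one needs to know which scores quantum theory allows, what a high score says about the devices, and how quickly these conclusions degrade with noise. Sharp answers are available for the CHSH game, where the analysis reduces to qubits. They are much harder to obtain for games whose optimal strategies need many qubits.

Adamson and Wallden \cite{AW} extended the Mermin--Peres magic square \cite{Mermin,Peres} to $m\times n$ tables. Their characterization of the quantum value $\omega_Q(m,n)$ left a gap for tables with two rows. Barouch Essayag and Zabokritskiy \cite{EZ3,EZ} have closed this gap by proving
\begin{equation}\label{eq:known}
\omega_Q(2,n)=\tfrac12(1+\nu_n),\qquad \nu_n=\sqrt{1-1/n}.
\end{equation}
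They also showed that a strategy attaining this value exactly contains $n-1$ Bell pairs. These results concern one point on the boundary of the quantum set. In this paper we describe the entire set of cell correlations, for a larger class of games, and we determine what can be certified away from that point.

\paragraph{Our contributions.}
\begin{itemize}
\item[--] We allow cells of the table to be blocked, so that a game is described by a graph. When this graph is $2$-connected and has no $K_4$ minor, we give an exact semidefinite description, of linear size, of the quantum cell correlations (Theorem~\ref{thm:sp}). It holds for finite-dimensional and for commuting-operator strategies.
\item[--] We deduce explicit inequalities for the correlations of all magic rectangles, and the value of the $2\times n$ game for any question distribution (Theorem~\ref{thm:rect}). Equation~\eqref{eq:known} is the uniform case. On a general series--parallel board, a longest cycle determines the quantum losing probability to within a factor $\pi^2/4$ (Corollary~\ref{cor:cycle}).
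\item[--] We prove that the $2\times n$ game is a robust self-test with error $O(n^{3/2}\sqrt\eps)$, and we give a matching lower bound (Theorem~\ref{thm:robust}).
\item[--] We find the entropy certified by the $2\times n$ game as a function of the score, including its leading constant (Theorem~\ref{thm:rate}). It is $(1-o(1))n$ bits precisely when $\eps=o(n^{-2})$. The rates obtained in \cite{AW} are below $2^{-n}$ bits per round.
\end{itemize}

\paragraph{Related works.}
The closest work is \cite{EZ}. Besides \eqref{eq:known} and the exact self-test, it proves that \eqref{eq:known} is the almost quantum value, as conjectured in \cite{AW}. The earlier paper \cite{EZ3} treats $n=3$ and bounds the error in certain operator relations near the optimum. The optimal strategy for uniform questions is not ours. It is obtained in \cite{EZ} from random access codes of Suzuki, and it rests on the signed hypercube matrix used by Huang \cite{Huang}. The exact self-test of \cite{EZ} transports bases along the edges of the hypercube. Our isometry, a version of the swap isometry \cite{MYS}, does so approximately.

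Three-row rectangles with additional check rounds self-test $n$ Bell pairs with error $O(n^{5/2}\sqrt\eps)$ \cite{AW2}. Tests with many more questions achieve an error independent of $n$ \cite{NV}. Our optimality claim concerns the $2\times n$ game, in which Alice has only two questions.

Parity games on graphs are due to Arkhipov \cite{Arkhipov}, who showed that an unsatisfiable one on a connected graph has a perfect quantum strategy exactly when the graph is nonplanar; see also \cite{PRSS}. For $2\times2$ tables our inequalities are those of Tsirelson and Landau \cite{Tsirelson,Landau}. Series--parallel graphs are familiar from positive semidefinite matrix completion \cite{Laurent}, which was applied to Bell scenarios with binary outcomes in \cite{TVC}. Our upper bounds use the doubly nonnegative relaxation studied in \cite{SV}; what we add is that it is tight for these games. One step of our construction uses the three-dimensional case of Horn's theorem on diagonals of rotations \cite{Horn}.

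\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects background and Section~\ref{sec:def} defines boards. Section~\ref{sec:prop} determines the correlations of series--parallel boards, and Section~\ref{sec:char} derives win probabilities from them. Sections~\ref{sec:self} and~\ref{sec:rand} treat self-testing and randomness. Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Magic rectangle games}

Each row and each column of an $m\times n$ table carries a sign, and these signs multiply to $-1$. Alice receives a row and Bob a column. Each fills the line received with entries $\pm1$ whose product is its sign. They win if they agree on the common cell. For uniform questions the classical value is $\omega_L(m,n)=1-1/(mn)$. For $m,n\ge3$ a finite-dimensional quantum strategy wins with certainty \cite{AW}.

A \emph{quantum strategy} consists of a state on a finite-dimensional tensor product and one POVM for each question. In a \emph{commuting-operator strategy} the POVMs act on one Hilbert space of any dimension, and Alice's effects commute with Bob's. The outcomes are always the legal answers.

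\subsection{Two Hilbert--Schmidt inequalities}

For matrices we write $\langle S,T\rangle=\Tr S^*T$, and $\|\cdot\|$ is the corresponding norm. A \emph{reflection} is a Hermitian unitary. The constants in $\lesssim$ and $O(\cdot)$ are absolute. In particular, they never depend on $n$ or on a dimension. The first inequality is standard.

\begin{lemma}\label{lem:lip}
If $X,Y$ are Hermitian and $f\colon\mathbb R\to\mathbb R$ is $L$-Lipschitz, then $\|f(X)T-Tf(Y)\|\le L\|XT-TY\|$ for every $T$.
\end{lemma}
\begin{proof}
In eigenbases of $X$ and $Y$, the two matrices have entries $(f(x_i)-f(y_k))T_{ik}$ and $(x_i-y_k)T_{ik}$.
\end{proof}

The second is the quantum union bound \cite{Sen,Gao}, applied to projections on a space of matrices.

\begin{lemma}\label{lem:union}
Let $X_1,\dots,X_m$ be reflections, not necessarily commuting, and let $X^r=X_1^{r_1}\cdots X_m^{r_m}$ for uniform $r\in\{0,1\}^m$. Then $\Ex_r\|[X^r,T]\|^2\le\sum_k\|[X_k,T]\|^2$ for every $T$.
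\end{lemma}
\begin{proof}
The maps $\phi_k(T)=\frac12(T+X_kTX_k)$ are orthogonal projections. Put $T_m=T$ and $T_{k-1}=\phi_k(T_k)$. The left side equals $y=2\operatorname{Re}\langle T,T-T_0\rangle$. By Pythagoras,
\[
\sum_k\|T_k-T_{k-1}\|^2=\|T\|^2-\|T_0\|^2=y-\|T-T_0\|^2\le y .
\]
Since $T_k-T_{k-1}$ lies in the kernel of $\phi_k$, the Cauchy--Schwarz inequality gives
\[
y=2\sum_k\operatorname{Re}\langle T-\phi_k(T),\,T_k-T_{k-1}\rangle\le\Big(\sum_k\|[X_k,T]\|^2\Big)^{1/2}\sqrt y .\qedhere
\]
\end{proof}

\section{Magic board games: Definition}\label{sec:def}

\begin{definition}[Boards]
A \emph{board} is a connected loopless multigraph $G$ with vertex signs $\alpha_v$ whose product is $-1$. An \emph{answer} at $v$ assigns a sign $a_e$ to each edge $e$ at $v$, with $\prod_ea_e=\alpha_v$.

A bipartite board and a distribution $\mu$ on its edges define a game. An edge $e=uv$ is drawn from $\mu$. Alice receives the endpoint $u$ in the first vertex class and Bob receives $v$. They return answers $a$ and $b$, and win if $a_e=b_e$.
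\end{definition}

Thus vertices are rows and columns, and edges are the cells that have not been blocked. The $m\times n$ rectangle is the board $K_{m,n}$. The graph incidence games of \cite{Arkhipov,PRSS}, in which one player is asked about a single edge, are obtained by subdividing every edge of a graph once.

The \emph{cell correlations} of a strategy are the numbers $c_e=\Ex[a_eb_e\mid e]$. The strategy wins with probability $\frac12+\frac12\sum_e\mu_ec_e$. Let $Q(G)\subseteq Q_{\rm co}(G)$ be the sets of vectors $c$ attained by quantum and by commuting-operator strategies. Both are convex. Negating both players' entries on an edge preserves $c$ and negates the signs of its two endpoints. As $G$ is connected, the two sets are therefore independent of the choice of signs, as was observed for rectangles in \cite{AW}.

We need two convex subsets of $[-1,1]^3$. The \emph{elliptope}
\[
\mathcal E=\Big\{t\in[-1,1]^3:\ |t_3-t_1t_2|\le\sqrt{(1-t_1^2)(1-t_2^2)}\Big\}
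\]
consists of the pairwise inner products of three unit vectors in $\mathbb R^3$. The \emph{tetrahedron} $\mathcal T$ is the convex hull of the four sign triples with product $+1$.

\begin{definition}[Series--parallel boards]\label{def:sp}
We define \emph{series--parallel} boards $G$, together with sets $K(G)$, recursively.
\begin{enumerate}
\item The \emph{digon}, two vertices joined by two edges, has $K=\{(t,-t):|t|\le1\}$.
\item A \emph{series step} subdivides an edge $e$ into $e',e''$ by a new vertex of sign $+1$. In the vectors of $K$, the coordinate $c_e$ is replaced by any pair with $(c_{e'},c_{e''},c_e)\in\mathcal E$.
\item A \emph{parallel step} replaces $e$ by two parallel edges $e',e''$. The coordinate $c_e$ is replaced by any pair with $(c_{e'},c_{e''},c_e)\in\mathcal T$.
\end{enumerate}
\end{definition}

The graphs so obtained are the $2$-connected multigraphs without a $K_4$ minor \cite{Duffin}. They include $K_{2,n}$ for $n\ge2$. Each step adds one $3\times3$ semidefinite constraint or four linear inequalities to the description of $K(G)$.

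\section{Properties of series--parallel boards}\label{sec:prop}

\begin{theorem}\label{thm:sp}
Every bipartite series--parallel board satisfies
\[
Q(G)=Q_{\rm co}(G)=K(G).
\]
Each point of this set is attained by projective measurements on $|E(G)|-|V(G)|+1$ Bell pairs.
\end{theorem}

The proof comes at the end of the section. The intermediate boards in Definition~\ref{def:sp} need not be bipartite, so we first introduce two kinds of model that make sense on any board.

\begin{definition}[Vector models]
A \emph{vector model} consists of a unit vector $\Omega$ and a vector $p_v^a$ for each vertex $v$ and answer $a$ at $v$, such that $\sum_ap_v^a=\Omega$ and $\langle p_u^a,p_v^b\rangle\ge0$ for all $u,v,a,b$. With $x_{v,e}=\sum_aa_ep_v^a$, its correlation on $e=uv$ is $c_e=\langle x_{u,e},x_{v,e}\rangle$.
\end{definition}

\begin{lemma}\label{lem:vector}
The cell correlations of a commuting-operator strategy are those of a vector model.
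\end{lemma}
\begin{proof}
In finite dimensions this is the construction of \cite{SV}. Write the purified state as $\sum_i\sigma_i\ket{ii}$ and let $\Omega=\sigma=\operatorname{diag}(\sigma_i)$. Represent an effect $\Lambda$ of Alice by $\sigma^{1/2}\Lambda\sigma^{1/2}$, and an effect $\Lambda'$ of Bob by $\sigma^{1/2}\Lambda'^{\mathsf T}\sigma^{1/2}$. These matrices are positive semidefinite, so their inner products are nonnegative.

In general, let $\psi$ be the state vector and $\mathcal M$ the von Neumann algebra generated by Alice's effects. Let $q\in\mathcal M$ and $q'\in\mathcal M'$ project onto the closures of $\mathcal M'\psi$ and $\mathcal M\psi$. Compressing $\mathcal M$ and all effects by $qq'$ preserves the commutation between the players and the outcome probabilities. We may therefore assume that $\psi$ is cyclic and separating for $\mathcal M$.

The modular operator $\Delta_\psi$ then fixes $\psi$. The sets $\Delta_\psi^{1/4}\mathcal M_+\psi$ and $\Delta_\psi^{-1/4}\mathcal M'_+\psi$ have the same closure, which is a self-dual cone \cite[Sec.~2.5.4]{BR}. Take $\Omega=\psi$, and represent the effects by $\Delta_\psi^{1/4}\Lambda\psi$ and $\Delta_\psi^{-1/4}\Lambda'\psi$. All inner products are nonnegative, and that of these two vectors is $\langle\psi,\Lambda\Lambda'\psi\rangle$.
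\end{proof}

\begin{lemma}\label{lem:upper}
The correlations of a vector model on a series--parallel board lie in $K(G)$.
\end{lemma}
\begin{proof}
For any vertices $u,v$, the numbers $\langle p_u^a,p_v^b\rangle$ form a probability distribution on pairs of answers. If $e=uv$, then $c_e$ is the mean of $a_eb_e$ under it. Taking $u=v$ shows that $\|x_{v,e}\|\le1$. On the digon with edges $e,f$ we always have $a_eb_e=-a_fb_f$, which proves the base case. For the induction we undo the last step.

After a parallel step, merge the answers at both endpoints according to $a_e=a_{e'}a_{e''}$, adding the corresponding vectors. This gives a vector model of the previous board. The signs $a_{e'}b_{e'}$, $a_{e''}b_{e''}$ and $a_eb_e$ multiply to $+1$, so $(c_{e'},c_{e''},c_e)\in\mathcal T$.

After a series step with $e'=uw$ and $e''=wv$, discard the vectors at $w$. This again gives a model of the previous board. The numbers $c_{e'},c_{e''},c_e$ are the pairwise inner products of $x_{u,e'}$, $x_{w,e'}=x_{w,e''}$ and $x_{v,e''}$. Their Gram matrix stays positive semidefinite when its diagonal is raised to $1$. Hence the triple lies in $\mathcal E$.
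\end{proof}

For the converse we build strategies with an extra property, which is what allows them to be glued together.

\begin{definition}[Matrix models]
A \emph{matrix model} for $c$ assigns a traceless reflection $A_{v,e}$ to each vertex $v$ and edge $e$ at $v$. The reflections at $v$ must commute and have product $\alpha_vI$. For each edge $e=uv$ we require the operator identity $\{A_{u,e},A_{v,e}\}=2c_eI$.
\end{definition}

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the Pauli matrices, and write $\Sigma(x)=\sum_ix_i\Sigma_i$.

\begin{lemma}\label{lem:qubit}
Let $A,A'$ be traceless reflections with $\{A,A'\}=2tI$, and let $x,y\in\mathbb R^3$ be unit vectors with $x\cdot y=t$. Then $(A,A')$ is unitarily equivalent to $(\Sigma(x)\otimes I,\Sigma(y)\otimes I)$.
\end{lemma}
\begin{proof}
The Hermitian matrix $A'-tA$ anticommutes with $A$ and has square $(1-t^2)I$. If $|t|<1$, use the fact that a pair of anticommuting reflections is determined up to unitary equivalence by the dimension. If $|t|=1$, then $A'=tA$, and a single traceless reflection is also determined by the dimension.
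\end{proof}

\begin{lemma}\label{lem:lower}
If $G$ is series--parallel, every $c\in K(G)$ has a matrix model of dimension $2^{|E(G)|-|V(G)|+1}$.
\end{lemma}
\begin{proof}
On the digon take $A_{u,e}=\alpha_uA_{u,f}=\Sigma(x)$ and $A_{v,e}=\alpha_vA_{v,f}=\Sigma(y)$, with $x\cdot y=c_e$. Now suppose that a model is given, and apply a step to $e=uv$.

\emph{Series step.} Choose unit vectors with $x\cdot z=c_{e'}$, $z\cdot y=c_{e''}$ and $x\cdot y=c_e$. By Lemma~\ref{lem:qubit} we may assume that $A_{u,e}=\Sigma(x)\otimes I$ and $A_{v,e}=\Sigma(y)\otimes I$. Keep these at $u$ and $v$, and assign $\Sigma(z)\otimes I$ to both edges at the new vertex. The dimension is unchanged.

\emph{Parallel step.} Write $t=(c_{e'},c_{e''},c_e)$ as a convex combination
\[
t=p_0(1,1,1)+p_1(1,-1,-1)+p_2(-1,1,-1)+p_3(-1,-1,1).
\]
Let $q$ be the unitary $\sqrt{p_0}\,I+\mathrm i\sum_{l=1}^3\sqrt{p_l}\,\Sigma_l$, and on $\mathbb C^4$ put
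\[
F_i=-\Sigma_i\otimes\Sigma_i,\qquad F_i'=-q\Sigma_iq^*\otimes\Sigma_i\qquad(i=1,2,3).
\]
These are two commuting triples of traceless reflections, with $F_1F_2=F_3$ and $F_1'F_2'=F_3'$. Moreover $\{F_i,F_i'\}=\Tr(\Sigma_iq\Sigma_iq^*)I=2t_iI$.

Apply Lemma~\ref{lem:qubit}, with the same $x$ and $y$, to $(A_{u,e},A_{v,e})$ and to $(F_3,F_3')$. The old model then acts on a space $\mathbb C^2\otimes\cK_1$, and the triples act on $\mathbb C^2\otimes\cK_2$ with $\dim\cK_2=2$. Let both act on $\mathbb C^2\otimes\cK_1\otimes\cK_2$, sharing the qubit, so that $A_{u,e}=F_3$ and $A_{v,e}=F_3'$. Assign $F_1,F_2$ to $e',e''$ at $u$, and $F_1',F_2'$ to $e',e''$ at $v$.

The old reflections at $u$, as well as $F_1$ and $F_2$, commute with $\Sigma(x)$ on the shared qubit. They are thus block diagonal in its eigenbasis. Within each block the old and the new reflections act on different tensor factors, so they commute. The product at $u$ is unchanged because $F_1F_2=A_{u,e}$. The same argument applies at $v$. The dimension has doubled, as required.
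\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Lemmas~\ref{lem:vector} and~\ref{lem:upper} give $Q_{\rm co}(G)\subseteq K(G)$. Given $c\in K(G)$, take the model of Lemma~\ref{lem:lower}, of dimension $d$. On a maximally entangled state, Alice jointly measures the $A_{u,e}$ at her vertex and Bob the $A_{v,e}^{\mathsf T}$ at his. Their answers are legal, and their correlation on $e$ is $\Tr(A_{u,e}A_{v,e})/d=c_e$. Hence $K(G)\subseteq Q(G)$.
\end{proof}

\section{Characterization of win probabilities}\label{sec:char}

\subsection{Magic rectangles}

Let $\mathcal O_n$ be the convex hull of the sign vectors of length $n$ with product $-1$. It consists of those $t\in[-1,1]^n$ with $s\cdot t\le n-2$ for every sign vector $s$ with product $+1$ \cite{Jeroslow}. By exchanging the players we may assume that $m\le n$.

\begin{theorem}\label{thm:rect}
For every $m\times n$ magic rectangle, $Q=Q_{\rm co}$, and this set is as follows.
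\begin{enumerate}
\item For $m=1$ it is $\mathcal O_n$.
\item For $m=2$ it consists of those $c\in[-1,1]^{2\times n}$ such that, for every sign vector $s$ with product $+1$,
\begin{equation}\label{eq:body}
\sum_{j=1}^ns_jc_{1j}c_{2j}\le n-2+\sum_{j=1}^n\sqrt{(1-c_{1j}^2)(1-c_{2j}^2)} .
\end{equation}
Let cell $(i,j)$ be asked with probability $\mu_{ij}>0$, and put $w_j=\mu_{1j}+\mu_{2j}$ and $g_j=4\mu_{1j}\mu_{2j}$. The quantum value is
\begin{equation}\label{eq:value}
\frac12+\frac12\sum_{j=1}^n\min\{w_j,\lambda g_j\},\qquad\text{where $\lambda>0$ solves}\quad\sum_{j=1}^n\max\Big\{\frac{w_j^2}{g_j}-\lambda^2g_j,\,0\Big\}=1 .
\end{equation}
\item For $m\ge3$ it is the whole cube $[-1,1]^{m\times n}$.
\end{enumerate}
\end{theorem}

If some cell is never asked, classical players win with certainty, so \eqref{eq:value} covers all the remaining distributions. For uniform questions $\lambda=n\nu_n$, and we recover \eqref{eq:known}.

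\begin{proof}
For $m=1$, Bob's answers are forced. The products of the two players' entries form a sign vector with product $-1$, and Alice can give it any distribution.

For $m\ge3$, attaining a prescribed table of signs $c$ amounts to winning with certainty after the sign of each row $i$ is multiplied by $\prod_jc_{ij}$. If the new signs multiply to $-1$, this is possible by \cite{AW}. Otherwise a single filling satisfies all the constraints. Convexity then gives the cube.

Now let $m=2$. The board with two vertices and $n$ parallel edges has $K=\mathcal O_n$, by induction on $n$. Indeed, let $t\in\mathcal O_n$ and $(t',t'',t_n)\in\mathcal T$ be the means of two random sign vectors of the appropriate parities. Their last entries have the same law and can be coupled to be equal, so $(t_1,\dots,t_{n-1},t',t'')\in\mathcal O_{n+1}$. The converse follows by multiplying the last two entries of a random sign vector.

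Subdividing each edge gives $K_{2,n}$. By Theorem~\ref{thm:sp}, $c$ is attainable if and only if $\mathcal O_n$ meets the box
\[
\{t:(c_{1j},c_{2j},t_j)\in\mathcal E\text{ for all }j\}\subseteq[-1,1]^n ,
\]
whose $j$th side has endpoints $c_{1j}c_{2j}\pm\sqrt{(1-c_{1j}^2)(1-c_{2j}^2)}$. The complement of $\mathcal O_n$ in the cube is the union of the relatively open corners $\{s\cdot t>n-2\}$. These are pairwise disjoint, since two distinct admissible $s$ differ in at least two places. The box is connected, so it misses $\mathcal O_n$ exactly when it lies in a single corner. Minimizing $s\cdot t$ over the box gives \eqref{eq:body}.

For fixed $t_j=1-2p_j$, the largest value of $\mu_{1j}c_{1j}+\mu_{2j}c_{2j}$ is $|\mu_{1j}x+\mu_{2j}y|=\sqrt{w_j^2-g_jp_j}$, where $x,y$ are unit vectors with $x\cdot y=t_j$. This decreases in $p_j$. Every $t\in\mathcal O_n$ has $\sum_jp_j\ge1$, and every probability vector $p$ gives a point of $\mathcal O_n$. It remains to maximize the concave function $\sum_j\sqrt{w_j^2-g_jp_j}$ over probability vectors.

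Since $w_j^2\ge g_j$, the second sum in \eqref{eq:value} is at least $n$ at $\lambda=0$. It decreases strictly until it vanishes, so $\lambda$ exists and is unique. Let $p_j$ be its $j$th term. Then $\sqrt{w_j^2-g_jp_j}=\min\{w_j,\lambda g_j\}$. The $j$th partial derivative at $p$ is at most $-1/(2\lambda)$, with equality whenever $p_j>0$. Thus $p$ is a maximizer.
\end{proof}

\subsection{Other boards}

The next family contains the $2\times n$ rectangles ($L=2$) and the chained Bell inequalities ($n=2$), whose value was found by Wehner \cite{Wehner}.

\begin{corollary}
Let $G$ consist of $n\ge2$ internally disjoint paths of length $L$ between two vertices. For uniform questions its quantum value is $\cos^2\big(L^{-1}\arcsin n^{-1/2}\big)$.
\end{corollary}
\begin{proof}
The convex set $Q(G)$ is invariant under permuting the paths. It is also invariant under exchanging two consecutive edges of a path, because their subdivision can be taken as the last step and $\mathcal E$ is symmetric. So an optimal point has all $c_e=\cos2\theta$ with $0\le\theta\le\pi/2$, and it wins with probability $\cos^2\theta$.

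Let $\cos2\Theta_j$, with $0\le\Theta_j\le\pi/2$, be the correlation of the $j$th path before it is subdivided. The triangle inequality on the sphere gives $\Theta_j\le L\theta$, and membership in $\mathcal O_n$ gives $\sum_j\sin^2\Theta_j\ge1$. Hence $L\theta\ge\arcsin n^{-1/2}$. Equality is feasible, using equally spaced coplanar vectors along each path.
\end{proof}

\begin{corollary}\label{cor:cycle}
Let $G$ be a bipartite series--parallel board with all $\mu_e>0$. Let $R$ be the maximum of $\sum_{e\in C}1/\mu_e$ over the cycles $C$ of $G$. The quantum value $\omega$ satisfies
\[
\frac1R\le1-\omega\le\frac{\pi^2}{4R}.
\]
\end{corollary}
\begin{proof}
Take an optimal point of $K(G)$, and put $\ell_e=(1-c_e)/2$ for every edge occurring in the construction. A parallel step gives $\ell_e\le\ell_{e'}+\ell_{e''}$. A series step gives $\sqrt{\ell_e}\le\sqrt{\ell_{e'}}+\sqrt{\ell_{e''}}$.

Consider the subgraph of $G$ that descends from $e$. Let $L_e$ be the sum of $\mu_f\ell_f$ over its edges. Let $r_e$ be the largest sum of $1/\mu_f$ along a path in it between the ends of $e$. Induction gives $\ell_e\le r_eL_e$, using Cauchy--Schwarz at series steps. On the initial digon, $1=\ell_e+\ell_f\le R(L_e+L_f)=R(1-\omega)$.

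For the upper bound, put the only negative sign on a vertex of a maximizing cycle, and fill all cells off the cycle with $+1$. Along the cycle use observables $\Sigma(x)$ on one Bell pair, transposed for Bob. Let $x$ turn in a fixed plane through the angle $\pi/(R\mu_e)$ across the edge $e$. The total angle is $\pi$, as the negative sign requires. The losing probability is $\sum_{e\in C}\mu_e\sin^2(\pi/(2R\mu_e))\le\pi^2/(4R)$.
\end{proof}

\section{Application to robust self-testing}\label{sec:self}

From now on the game is the uniform $2\times n$ rectangle with $n\ge2$, and $\nu=\nu_n$. We put the only negative sign on the second row. Alice's answer is encoded by a string $a\in\{0,1\}^n$, her entries being $(-1)^{a_j}$. Its weight $|a|$ is even for the first row and odd for the second, and we denote its effect by $\Lambda_a$. Bob writes the same sign in both cells of column $j$. His observable $O_j$ is the effect of $+1$ minus that of $-1$. The state is a unit vector $\psi\in\cH_A\otimes\cH_B\otimes\cH_\Eve$, where $\Eve$ belongs to an adversary. All three spaces are finite-dimensional.

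We recall the optimal strategy of \cite{EZ} in our notation. Let $x_j,z_j$ be the Pauli operators on $n$ qubits. The reflections $z_1\cdots z_{j-1}x_j$ anticommute, so
\[
u=n^{-1/2}\sum_jz_1\cdots z_{j-1}x_j
\]
is a reflection. It exchanges the span $\cK$ of the even strings with that of the odd strings, and $\{z_j,uz_ju\}=(2-4/n)I$. The players share the maximally entangled state $\Phi\in\cK\otimes\cK$, which is $n-1$ Bell pairs. They use the following real symmetric operators on $\cK$:
\[
\hat P_a=\proj a\quad(|a|\text{ even}),\qquad\hat P_a=u\proj au\quad(|a|\text{ odd}),\qquad\hat B_j=\frac{z_j+uz_ju}{2\nu}.
\]

\begin{theorem}\label{thm:robust}
There is an absolute constant $C$ such that the following hold for all $n\ge2$.
\begin{enumerate}
\item If a strategy wins with probability $\omega_Q(2,n)-\eps$, there are isometries $\mathcal V_A\colon\cH_A\to\cK\otimes\cK_A$ and $\mathcal V_B\colon\cH_B\to\cK\otimes\cK_B$ and a unit vector $\xi\in\cK_A\otimes\cK_B\otimes\cH_\Eve$ such that, with $\mathcal V=\mathcal V_A\otimes\mathcal V_B\otimes I_\Eve$, each of
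\begin{gather*}
\|\mathcal V\psi-\Phi\otimes\xi\|^2,\qquad
\sum_a\|\mathcal V\Lambda_a\psi-(\hat P_a\otimes I)\Phi\otimes\xi\|^2,\\
\max_j\|\mathcal VO_j\psi-(I\otimes\hat B_j)\Phi\otimes\xi\|^2
\end{gather*}
is at most $Cn^3\eps$.
\item For each $0\le\eps\le1/(48n^3)$, some strategy wins with probability $\omega_Q(2,n)-\eps$ and has $\|\mathcal V\psi-\Phi\otimes\xi\|^2\ge n^3\eps/2$ for all such $\mathcal V$ and $\xi$.
\end{enumerate}
\end{theorem}

We first prove two lemmas that hold for every strategy. They will be used again in Section~\ref{sec:rand}.

\subsection{Estimates for an arbitrary strategy}

By Naimark's theorem, $\Lambda_a=\iota^*P_a\iota$ for an isometry $\iota\colon\cH_A\to\cH_A'$ and two projective measurements on $\cH_A'$. In the usual construction, with one ancilla of dimension $2^{n-1}$ for both rows, all the $P_a$ have the same rank. Put $\cH=\cH_A'\otimes\cH_\Eve$. By adding unused dimensions to $\cH_A$ before dilating, and then to $\cH_B$, we arrange that $\dim\cH_B=\dim\cH$.

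A Schmidt decomposition now identifies $\cH_B$ with the conjugate space of $\cH$, and the state with a matrix $\sigma\ge0$ on $\cH$ satisfying $\|\sigma\|=1$. An operator $X\otimes\overline Y$ acts as $\sigma\mapsto X\sigma Y^*$. Write $O_j=\overline{B_j}$, so that $B_j$ is a Hermitian contraction on $\cH$. Define
\[
A_j=\sum_{|a|\text{ even}}(-1)^{a_j}P_a,\quad A_j'=\sum_{|a|\text{ odd}}(-1)^{a_j}P_a,\quad M_j=\frac{A_j+A_j'}2,\quad D_j=\frac{A_j-A_j'}2 .
\]
Then $M_j^2+D_j^2=I$. On Hermitian matrices we use the positive semidefinite form
\begin{equation}\label{eq:form}
\langle X,Y\rangle_\sigma=\Tr(X\sigma Y\sigma)=\operatorname{Re}\langle X\sigma,Y\sigma\rangle-\tfrac12\langle[X,\sigma],[Y,\sigma]\rangle .
\end{equation}
The win probability $\omega$ satisfies $n(2\omega-1)=\sum_j\langle M_j,B_j\rangle_\sigma$.

The numbers $\langle P_a,P_{a'}\rangle_\sigma=\|P_a\sigma P_{a'}\|^2$, for even $a$ and odd $a'$, form a probability distribution. Let $N$ be the Hamming distance between $a$ and $a'$ under it. As $N$ is odd, both terms in
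\[
\Delta=\Ex[N-1]+\tfrac18\sum_j\big(\|[A_j,\sigma]\|^2+\|[A_j',\sigma]\|^2\big)
\]
are nonnegative.

\begin{lemma}\label{lem:energy}
For $t\in[0,1]$ put $\delta_t=n-1+nt^2-2nt(2\omega-1)$. Then
\begin{equation}\label{eq:energy}
\delta_t=\Delta+\sum_j\|M_j-tB_j\|_\sigma^2+t^2\sum_j\big(1-\|B_j\|_\sigma^2\big),
\end{equation}
where every term is nonnegative. Moreover,
\begin{equation}\label{eq:comm}
\sum_j\big(\|[M_j,\sigma]\|^2+\|[D_j,\sigma]\|^2\big)\le4\Delta,\qquad\sum_j\|M_j\sigma-t\sigma B_j\|^2\le2\delta_t .
\end{equation}
\end{lemma}
\begin{proof}
We have $\sum_j\langle A_j,A_j'\rangle_\sigma=n-2\Ex N$. By \eqref{eq:form}, $\|A_j\|_\sigma^2=1-\frac12\|[A_j,\sigma]\|^2$, and likewise for $A_j'$. Hence $\sum_j\|M_j\|_\sigma^2=n-1-\Delta$, and expanding the squares gives \eqref{eq:energy}. Also $\|B_j\|_\sigma\le\|\sigma B_j\|\le1$.

The first bound in \eqref{eq:comm} is the parallelogram law. For the second, \eqref{eq:form} gives
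\[
\|M_j\sigma-t\sigma B_j\|^2\le\|M_j-tB_j\|_\sigma^2+t^2(1-\|B_j\|_\sigma^2)+\tfrac12\|[M_j,\sigma]\|^2,
\]
and the right sides sum to at most $\delta_t+\Delta$.
\end{proof}

Next we merge Alice's two measurements into one. On $\cH\oplus\cH$ let $\Pi_a=P_a\oplus0$ for even $a$ and $\Pi_a=0\oplus P_a$ for odd $a$. Let $Z_j=A_j\oplus A_j'$, let $U$ swap the two summands, and let $s=(\sigma\oplus\sigma)/\sqrt2$. Note that $U$ commutes with $s$.

Every matrix $T$ on this space is the orthogonal sum of its components $T_r=\sum_a\Pi_{a+r}T\Pi_a$, where $r\in\{0,1\}^n$ and addition is modulo $2$. We say that $T_r$ has \emph{degree} $r$. Degrees add under multiplication, components of a Hermitian matrix are Hermitian, and $Z_jT_rZ_j=(-1)^{r_j}T_r$. With $e_j$ the $j$th unit string, define
\[
V_j=U_{e_j},\qquad\tau=\big((s^2)_0\big)^{1/2}.
\]
Then $\tau$ has degree $0$ and $\|\tau\|=1$. The $V_j$ act trivially on $\cH_\Eve$, and $\sum_jV_j^2\le\sum_rU_r^2=(U^2)_0=I$.

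\begin{lemma}\label{lem:cube}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\|s-\tau\|^2\le2\Delta$ and $\sum_a\|[P_a,\sigma]\|^2\le4\Delta$.
\item[(b)] $\sum_j\|[V_j,\tau]\|^2\le\|[U,\tau]\|^2\le8\Delta$.
\item[(c)] $1-\sum_j\|V_j\tau\|^2=\sum_{|r|\ne1}\|U_r\tau\|^2\le5\Delta$.
\item[(d)] For every even $L$-Lipschitz function $h$,
\[
\Big(\sum_j\|h(V_j)\tau\|^2\Big)^{1/2}\le\Big(\sum_j\|h(D_j)\sigma\|^2\Big)^{1/2}+6L\sqrt\Delta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $4\sum_r|r|\,\|s_r\|^2=\sum_j\|[Z_j,s]\|^2\le4\Delta$, so $1-\|s_0\|^2\le\Delta$. Since $s_0\ge0$ and $\tau^2=\sum_rs_r^2\ge s_0^2$, operator monotonicity of the square root gives $\tau\ge s_0$. Thus $\langle s,\tau\rangle=\langle s_0,\tau\rangle\ge\|s_0\|^2$, which proves the first bound. The second follows from
\[
\sum_a\|[P_a,\sigma]\|^2=2\sum_a\|[\Pi_a,s]\|^2=4(1-\|s_0\|^2).
\]

(b) The matrices $[V_j,\tau]$ are distinct components of $[U,\tau]=[U,\tau-s]$.

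(c) By construction $\|(Us)_r\|^2=\Pr[a+a'=r]$, and $\Pr[N\ne1]\le\Delta/2$. Replacing $s$ by $\tau$ and using (a) gives the bound $(\sqrt{\Delta/2}+\sqrt{2\Delta})^2\le5\Delta$.

(d) Put $W_j=\frac12(U-Z_jUZ_j)$. Its off-diagonal blocks are $A_jD_j$ and $D_jA_j$. Since $D_j^2$ commutes with $A_j$, we get $W_j^2=D_j^2\oplus D_j^2$. Consider the five matrices
\[
V_js,\qquad V_j\tau=(U\tau)_{e_j},\qquad(Us)_{e_j},\qquad\sum_{r:\,r_j=1}(Us)_r=\tfrac12(sU-Z_jsUZ_j),\qquad sW_j .
\]
Summed over $j$, the squared distances between consecutive ones are at most, respectively,
\[
\|s-\tau\|^2,\qquad\|s-\tau\|^2,\qquad\Ex[N\mathbf 1_{N\ge3}]\le\tfrac32\Delta,\qquad\tfrac14\sum_j\|[Z_j,s]\|^2\le\Delta .
\]
The first of these uses $\sum_jV_j^2\le I$. By the triangle inequality, $\sum_j\|V_js-sW_j\|^2\le36\Delta$. Lemma~\ref{lem:lip} then gives $\sum_j\|h(V_j)s-sh(W_j)\|^2\le36L^2\Delta$. As $h$ is even, $h(V_j)$ has degree $0$, so $\|h(V_j)s\|=\|h(V_j)\tau\|$. Evenness also gives $\|sh(W_j)\|=\|h(D_j)\sigma\|$.
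\end{proof}

\subsection{Constructing the isometry}

\begin{proof}[Proof of Theorem~\ref{thm:robust}, part 1]
Put $\eta=n^3\eps$. Then $\Delta\le\delta_\nu=4n\nu\eps\le4\eta/n^2$.

\emph{Step 1: rounding the $V_j$ to reflections.} With $T_j=M_j\sigma-\nu\sigma B_j$ we have
\[
(\tfrac1nI-D_j^2)\sigma=(M_j^2-\nu^2I)\sigma=M_jT_j+\nu T_jB_j-\nu^2\sigma(I-B_j^2).
\]
Here $\|\sigma(I-B_j^2)\|^2\le1-\|\sigma B_j\|^2\le1-\|B_j\|_\sigma^2$. So Lemma~\ref{lem:energy} gives $\sum_j\|(D_j^2-\frac1nI)\sigma\|^2\lesssim\eta/n^2$. The function $h(t)=|t|-n^{-1/2}$ is even and $1$-Lipschitz, and $|h(t)|\le\sqrt n\,|t^2-1/n|$. Lemma~\ref{lem:cube}(d) therefore yields
\[
\sum_j\big\|(|V_j|-n^{-1/2}I)\tau\big\|^2\lesssim\eta/n .
\]

All $\Pi_a$ have the same rank. Each block $\Pi_{a+e_j}U\Pi_a$ with $a_j=0$ thus has a unitary polar factor, which we choose to act trivially on $\cH_\Eve$. These factors and their adjoints form a reflection $\Gamma_j$ of degree $e_j$ with $V_j=\Gamma_j|V_j|$. Put $\Gamma=n^{-1/2}\sum_j\Gamma_j$. Orthogonality of degrees and Lemma~\ref{lem:cube}(b),(c) give
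\begin{align}
\|(\Gamma-U)\tau\|^2&=\sum_j\big\|(|V_j|-n^{-1/2}I)\tau\big\|^2+\sum_{|r|\ne1}\|U_r\tau\|^2\lesssim\eta/n,\label{eq:GU}\\
\sum_j\|[\Gamma_j,\tau]\|^2&=n\|[\Gamma,\tau]\|^2\le n\big(2\|(\Gamma-U)\tau\|+\|[U,\tau]\|\big)^2\lesssim\eta .\label{eq:Gtau}
\end{align}

\emph{Step 2: anticommutation.} Let $R=\Gamma\tau-\tau U$. By \eqref{eq:GU} and Lemma~\ref{lem:cube}(b), $\|R\|^2\lesssim\eta/n$. We have
\begin{equation}\label{eq:square}
\frac1n\sum_{j<k}\{\Gamma_j,\Gamma_k\}\tau=(\Gamma^2-I)\tau=\Gamma R+RU .
\end{equation}
The terms on the left have distinct degrees of weight two, so only such components of the right side matter. For $r=e_j+e_k$, the identity $(\Gamma R)_r=n^{-1/2}\sum_l\Gamma_lR_{r+e_l}$ and Cauchy--Schwarz give
\[
\|(\Gamma R)_r\|^2\le\frac3n\big(\|R_{e_j}\|^2+\|R_{e_k}\|^2\big)+3\sum_{l\ne j,k}\|R_{r+e_l}\|^2 .
\]
In the sum over $r$, each string of weight one occurs $n-1$ times and each of weight three occurs three times. The sum is thus at most $9\|R\|^2$. So \eqref{eq:square} has norm at most $4\|R\|$, and $\sum_{j<k}\|\{\Gamma_j,\Gamma_k\}\tau\|^2\lesssim n\eta$.

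Now let $X_j=Z_1\cdots Z_{j-1}\Gamma_j$, a reflection of degree $e_j$. For $j<k$ we have $[X_j,X_k]=-Z_j\cdots Z_{k-1}\{\Gamma_j,\Gamma_k\}$. Together with \eqref{eq:Gtau}, this gives
\begin{equation}\label{eq:X}
\sum_j\|[X_j,\tau]\|^2\lesssim\eta,\qquad\sum_{j<k}\|[X_j,X_k]\tau\|^2\lesssim n\eta .
\end{equation}

\emph{Step 3: choosing a base point.} For $b\in\{0,1\}^n$ define the isometry
\[
J_b=\sum_a\ket a\otimes X^{a+b}\Pi_a\colon\ \cH\oplus\cH\to(\mathbb C^2)^{\otimes n}\otimes(\cH\oplus\cH).
\]
It acts trivially on $\cH_\Eve$ and satisfies $J_b\Pi_a=\proj aJ_b$. Since $\tau$ has degree $0$,
\[
J_b\tau J_b^*=\sum_a\proj a\otimes\Pi_bX^{a+b}\tau(X^{a+b})^* .
\]
Averaging over uniform $b$ and applying Lemma~\ref{lem:union} and \eqref{eq:X}, we obtain
\begin{equation}\label{eq:state}
\Ex_b\|J_b\tau J_b^*-I\otimes\Pi_b\tau\|^2=\Ex_b\sum_r\|\Pi_b(X^r\tau(X^r)^*-\tau)\|^2=\Ex_r\|[X^r,\tau]\|^2\lesssim\eta .
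\end{equation}

Next let
\[
S_{b,j}=(J_bX_j-x_jJ_b)\tau=\sum_a\ket{a+e_j}\otimes(X^{a+b+e_j}X_j-X^{a+b})\tau\Pi_a .
\]
For each $a$, the string $r=a+b$ is uniform. Writing $Y=X_{j+1}^{r_{j+1}}\cdots X_n^{r_n}$, we get
\[
\Ex_b\|S_{b,j}\|^2=\Ex_r\|(X^{r+e_j}X_j-X^r)\tau\|^2=\Ex_r\|[Y,X_j]\tau\|^2 .
\]
Now $[Y,X_j]\tau=[Y,X_j\tau]-X_j[Y,\tau]$ and $[X_k,X_j\tau]=[X_k,X_j]\tau+X_j[X_k,\tau]$. Two applications of Lemma~\ref{lem:union} give
\[
\Ex_b\|S_{b,j}\|^2\lesssim\sum_{k>j}\big(\|[X_k,X_j]\tau\|^2+\|[X_k,\tau]\|^2\big).
\]
By \eqref{eq:X}, the sum over $j$ is $O(n\eta)$. We also have $(J_b\Gamma-uJ_b)\tau=n^{-1/2}\sum_jz_1\cdots z_{j-1}S_{b,j}$. These summands are orthogonal, because the $j$th maps the range of $\Pi_a$ into $\ket{a+e_j}\otimes(\cH\oplus\cH)$. Hence $\Ex_b\|(J_b\Gamma-uJ_b)\tau\|^2\lesssim\eta$.

Choose $b$ for which the sum of this error and the error in \eqref{eq:state} is at most its mean, and put $J=J_b$. By \eqref{eq:GU} and Lemma~\ref{lem:cube}(a),
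\begin{equation}\label{eq:J}
\|JsJ^*-I\otimes\Pi_b\tau\|^2\lesssim\eta,\qquad\|(JU-uJ)s\|^2\lesssim\eta .
\end{equation}

\emph{Step 4: returning to the strategy.} Let $J^+$ and $J^-$ be the restrictions of $J$ to the first and second summands. Both $J^+$ and $uJ^-$ map $\cH$ isometrically into $\cK\otimes(\cH\oplus\cH)$. With $\Xi=J^+-uJ^-$, the bounds \eqref{eq:J} imply
\[
\|J^+\sigma(J^+)^*-\sqrt2\,I_\cK\otimes\Pi_b\tau\|^2\lesssim\eta,\qquad\|\Xi\sigma\|^2\lesssim\eta .
\]
Define $\mathcal V_A$ by $\mathcal V_A\otimes I_\Eve=J^+(\iota\otimes I_\Eve)$, and let $\mathcal V_B$ be the restriction of $\overline{J^+}$ to Bob's original space. Then $\mathcal V\psi$ corresponds to $J^+\sigma(J^+)^*$. The matrix $\sqrt2\,I_\cK\otimes\Pi_b\tau$ corresponds to a nonnegative multiple of a unit vector $\Phi\otimes\xi$. Normalizing at most doubles the distance, which proves the bound on the state.

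For even $a$ we have $J^+P_a=\hat P_aJ^+$. For odd $a$ we have $uJ^-P_a=\hat P_auJ^-$, so
\begin{equation}\label{eq:odd}
(J^+P_a-\hat P_aJ^+)\sigma=\Xi[P_a,\sigma]+\Xi\sigma P_a-\hat P_a\Xi\sigma .
\end{equation}
As $\Xi$ has operator norm at most $2$, Lemma~\ref{lem:cube}(a) shows that the squared norms of \eqref{eq:odd} sum to $O(\eta)$. The vector $(P_a\iota-\iota\Lambda_a)\psi$ corresponds to $(I-\iota\iota^*)P_a\sigma=(I-\iota\iota^*)[P_a,\sigma]$, and these squared norms sum to at most $4\Delta$. Together with the bound on the state and $\sum_a\hat P_a=2I$, this proves the bound for Alice.

Finally, $J^+A_j=z_jJ^+$, and \eqref{eq:odd} also holds with $A_j'$ and $uz_ju$ in place of $P_a$ and $\hat P_a$. Thus $\|(J^+M_j-\nu\hat B_jJ^+)\sigma\|^2\lesssim\eta$. By \eqref{eq:comm} and $\nu^2\ge1/2$, it follows that $\|J^+\sigma B_j-\hat B_jJ^+\sigma\|^2\lesssim\eta$. The vector $\mathcal VO_j\psi$ corresponds to $J^+\sigma B_j(J^+)^*$, and $(\hat B_j\otimes I)\Phi=(I\otimes\hat B_j)\Phi$. This proves the bound for Bob.
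\end{proof}

\subsection{Optimality}

For $2\le k\le n$, let $\mathcal S_k$ be the strategy that plays the reference strategy for $k$ columns on the first $k$ columns and writes $+1$ elsewhere. This padding is the one used in \cite{AW}. Let $\mathcal S_1$ be an optimal deterministic strategy. Then $\mathcal S_k$ uses $k-1$ Bell pairs and loses with probability
\begin{equation}\label{eq:Sk}
\frac kn\cdot\frac{1-\nu_k}2=\frac1{2n(1+\nu_k)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:robust}, part 2]
By \eqref{eq:Sk}, the strategy $\mathcal S_{n-1}$ falls short of the optimum by
\[
\eps_0=\frac1{2n^2(n-1)(\nu_n+\nu_{n-1})(1+\nu_n)(1+\nu_{n-1})}\in\Big[\frac1{16n^3},\frac1{n^3}\Big].
\]
Put $t=\eps/\eps_0\le1/3$ and $d=2^{n-1}$. Take the direct sum of $\mathcal S_n$ and $\mathcal S_{n-1}$ with amplitudes $\sqrt{1-t}$ and $\sqrt t$, and with trivial $\Eve$. It falls short of the optimum by $\eps$. In decreasing order, its Schmidt coefficients are $d$ copies of $\sqrt{(1-t)/d}$, then $d/2$ copies of $\sqrt{2t/d}$, then zeros. Local isometries preserve this list.

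The ordered Schmidt coefficients of $\Phi\otimes\xi$ take a single value $y$ in positions $d+1,\dots,2d$. The distance between two bipartite vectors is at least the Euclidean distance between their ordered Schmidt coefficients \cite{Mirsky}. Therefore
\[
\|\mathcal V\psi-\Phi\otimes\xi\|^2\ge\frac d2\Big[\big(\sqrt{2t/d}-y\big)^2+y^2\Big]\ge\frac t2\ge\frac{n^3\eps}2 .\qedhere
\]
\end{proof}

\section{Application to certified randomness}\label{sec:rand}

Let $\mathbf x$ be a uniformly random row and $\mathbf a$ Alice's answer. Define $\mathsf H_n(\omega)$ as the infimum of the von Neumann entropy $H(\mathbf a\mid\mathbf x\Eve)$, in bits, over the quantum strategies that win with probability at least $\omega$. This is the kind of single-round quantity that entropy accumulation converts into an asymptotic rate \cite{ARV}. Unlike the protocol analysed in \cite{AW}, we do not fix the row. This costs one bit of seed per round.

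\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ such that, for all $n\ge2$ and $\omega_L(2,n)\le\omega\le\omega_Q(2,n)$,
\[
\kappa-C\sqrt\kappa\le\mathsf H_n(\omega)\le\kappa+1,\qquad\text{where}\quad\kappa=\frac1{16n(1-\omega)-4}.
\]
\end{theorem}

By \eqref{eq:Sk}, the score of $\mathcal S_k$ corresponds to $\kappa_k=k(1+\nu_k)^2/4\in[k-1,k]$. At $\omega=\omega_Q(2,n)-\eps$ we have $1/\kappa=1/\kappa_n+16n\eps$. So the entropy is $(1-o(1))n$ exactly when $\eps=o(n^{-2})$. Randomness therefore survives at noise levels where the self-test already fails. We need one more lemma before the proof.

\begin{lemma}\label{lem:bit}
Let $F$ be a Hermitian contraction on $\cH\oplus\cH$ that has degree $e_j$ and acts trivially on $\cH_\Eve$. Then
\[
H(\mathbf a_j\mid\mathbf a_{\ne j}\Eve)\ge\|F\tau\|^2-\|F\tau\|\,\|[F,\tau]\| .
\]
\end{lemma}
\begin{proof}
Let $\rho_0,\rho_1$ be the subnormalized states of $\mathbf a_{\ne j}\Eve$ for the two values of $\mathbf a_j$. The Holevo information of two equiprobable states $\rho,\rho'$ is at most $\frac12\|\rho-\rho'\|_1$ bits \cite{BH,Audenaert}. For a uniform bit this says that
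\[
H(\mathbf a_j\mid\mathbf a_{\ne j}\Eve)\ge1-\|\rho_0-\rho_1\|_1 .
\]
The same bound holds for a biased bit. Indeed, adding an independent uniform bit to $\mathbf a_j$, and including that bit in the side information, changes neither side.

By duality, $\|\rho_0-\rho_1\|_1=\Tr(s^2Y)$ for some $Y=\sum_a(-1)^{a_j}\Pi_aY_a$, where the $Y_a$ are Hermitian contractions on $\cH_\Eve$ with $Y_{a+e_j}=Y_a$. This $Y$ has degree $0$, satisfies $Y\le I$, and anticommutes with $F$. In particular it commutes with $I-F^2\ge0$, so
\[
\Tr(s^2Y)=\Tr(\tau^2Y)\le1-\|F\tau\|^2+\Tr(\tau^2YF^2).
\]
Anticommutation also gives
\[
2\Tr(\tau^2YF^2)=\Tr([F,\tau^2]YF)=\Tr\big([F,\tau](YF\tau-\tau FY)\big).
\]
By Cauchy--Schwarz, this is at most $2\|[F,\tau]\|\,\|F\tau\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For the upper bound take $k=\min\{n,\lceil\kappa\rceil+1\}$. Then $\mathcal S_k$ wins with probability at least $\omega$, and its entropy is $k-1\le\kappa+1$.

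For the lower bound we may assume that $\kappa\ge2$, since entropy is nonnegative here. We may also assume that each $B_j$ is a reflection. A best response of Bob has this form, and changing his measurements does not affect the entropy. Put $\zeta=1/(4\kappa)=4n(1-\omega)-1$. Lemma~\ref{lem:energy} with $t=1$ gives $\Delta\le\delta_1\le\zeta$. Define
\[
\lambda=\sqrt{2/\kappa}\le1,\qquad h(t)=\tfrac12\min\{t^2,\lambda|t|\},\qquad f(t)=\operatorname{sgn}(t)\min\{\sqrt{2\kappa}\,|t|,1\}.
\]
The function $h$ is even and $\lambda$-Lipschitz, and $0\le h\le\lambda/2$ on $[-1,1]$.

\emph{Step 1: a truncated fourth moment.} Fix $j$ and omit it from the notation. The matrix $h(D)$ is a function of $D^2=I-M^2$, so $T=Mh(D)$ is Hermitian. Using $B^2=I$ in the first line and \eqref{eq:form} in the second,
\begin{align*}
2\langle B,T\rangle_\sigma&=\Tr\big(\sigma^2h(D)(I+M^2)\big)-\|h(D)^{1/2}(M\sigma-\sigma B)\|^2,\\
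2\langle M,T\rangle_\sigma&=2\Tr\big(\sigma^2h(D)M^2\big)-\langle[M,\sigma],[T,\sigma]\rangle .
\end{align*}
Insert these in $\|B-M\|_\sigma^2\ge2\langle B-M,T\rangle_\sigma-\|T\|_\sigma^2$. Since $\|T\|_\sigma\le\|h(D)\sigma\|$ and $h(D)D^2\ge2h(D)^2$, we obtain
\[
\|h(D)\sigma\|^2\le\|B-M\|_\sigma^2+\tfrac\lambda2\|M\sigma-\sigma B\|^2+\|[M,\sigma]\|\,\|[T,\sigma]\| .
\]
Lemma~\ref{lem:lip} gives $\|[T,\sigma]\|\le\lambda\|[D,\sigma]\|+\frac\lambda2\|[M,\sigma]\|$. Summing over $j$ with Lemma~\ref{lem:energy} yields $\sum_j\|h(D_j)\sigma\|^2\le(1+5\lambda)\zeta$. By Lemma~\ref{lem:cube}(d),
\begin{equation}\label{eq:fourth}
\sum_j\|h(V_j)\tau\|^2\le\big(\sqrt{1+5\lambda}+6\lambda\big)^2\zeta=(1+O(\lambda))\zeta .
\end{equation}

\emph{Step 2: counting unpredictable coordinates.} For all $t$,
\[
f(t)^2\ge2\kappa t^2-4\kappa^2h(t)^2 .
\]
Indeed, the right side vanishes for $|t|\ge\lambda$. For $|t|\le\lambda$ it equals $2y-y^2\le\min\{2y,1\}$, where $y=\kappa t^2$.

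As $f$ is odd, $F_j=f(V_j)$ is an odd polynomial in $V_j$, and so satisfies the hypotheses of Lemma~\ref{lem:bit}. Let $S=\sum_j\|F_j\tau\|^2$. Since $\sum_jV_j^2\le I$, we have $S\le2\kappa$. Lemma~\ref{lem:cube}(c) and \eqref{eq:fourth} give
\[
S\ge2\kappa(1-5\zeta)-4\kappa^2(1+O(\lambda))\zeta=\kappa-O(\sqrt\kappa).
\]
By Lemmas~\ref{lem:lip} and~\ref{lem:cube}(b), $\sum_j\|[F_j,\tau]\|^2\le2\kappa\cdot8\zeta=4$.

The row $\mathbf x$ is determined by the parity of $\mathbf a$, and it is uniform and independent of $\Eve$. The chain rule, strong subadditivity, Lemma~\ref{lem:bit} and Cauchy--Schwarz now give
\[
1+H(\mathbf a\mid\mathbf x\Eve)=H(\mathbf a\mid\Eve)\ge\sum_jH(\mathbf a_j\mid\mathbf a_{\ne j}\Eve)\ge S-2\sqrt S\ge\kappa-O(\sqrt\kappa).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Characterization}

On a series--parallel board, two rules account for every quantum constraint on the cell correlations. Cells in series combine like angles between unit vectors. Cells in parallel combine like classical random signs. The value \eqref{eq:known} comes from applying the second rule across the columns and the first within each column.

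\paragraph{Future works.}
Theorem~\ref{thm:sp} does not cover planar boards with a $K_4$ minor or a cut vertex. It describes the cell correlations, which determine the win probability for every question distribution, but not the full joint distribution of the answers. We have also not decided whether \eqref{eq:body} holds for almost quantum behaviors. If it does, the result of \cite{EZ} on that relaxation would extend to all question distributions.

\subsection{Self-testing and certified randomness}

The $2\times n$ game has three distinct noise scales. A quantum advantage persists up to a deficit $\eps$ of order $n^{-1}$. Entropy linear in $n$ persists up to order $n^{-2}$. The full state of $n-1$ Bell pairs is certified up to order $n^{-3}$. Wide rectangles thus tolerate less noise than CHSH, as found in \cite{AW}, but at low noise they certify far more entropy per round.

\paragraph{Future works.}
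We have not optimized the absolute constants, which would matter in an implementation with small $n$. It would be useful to find the true order of the correction term in Theorem~\ref{thm:rate}, and to prove the same rate when Alice's row is fixed. Whether every series--parallel board is a robust self-test at the points of $K(G)$ exposed by generic question distributions is also open.

\end{document}
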